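\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pmo}{\{-1,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\He}{\mathrm{He}}

\title{Small-bias plus noise versus symmetric tests:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Derksen, Ivanov, Lee, and Viola (CCC 2024) constructed $(ck/n)^k$-biased distributions that, even after noise is added,
\begin{itemize}
\item put noticeably more mass on the tail than the uniform distribution, and
\item are far from every $(2k)$-wise uniform distribution.
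\end{itemize}
We give a short, self-contained proof of both results, with a different distribution. We fix the test first, and perturb the uniform distribution by a signed average of smoothed copies of that test. The perturbation is automatically bounded, its bias is small by Parseval's identity, and the advantage of the test is a sum of squares. What remains is a lower bound on one Fourier coefficient of a threshold, which takes one induction.

We also correct two details in the original statements: the constant in the threshold, and the order of two quantifiers.
\end{abstract}

\section{Introduction}

For $x\in\pmo^n$ and $S\subseteq[n]$ write $x^S:=\prod_{i\in S}x_i$ and $1^\top x:=\sum_i x_i$. A distribution $D$ on $\pmo^n$ is \emph{$\eps$-biased} if $|\E[D^S]|\le\eps$ for all nonempty $S$. It is \emph{$k$-wise uniform} if $\E[D^S]=0$ whenever $0<|S|\le k$. A function or a distribution is \emph{symmetric} if it is invariant under permuting the coordinates. We write $U$ for the uniform distribution and set $B:=1^\top U$. Following \cite{DILV-I}, the letter $c$ stands for a positive absolute constant that may change from one occurrence to the next.

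Small enough bias is as good as bounded uniformity. Improving on \cite{AGM03,AAKMRX07}, O'Donnell and Zhao \cite{OZ18} showed that an $\eps$-biased distribution is within statistical distance $(e^3n/k)^{k/2}\eps$ of a $k$-wise uniform one. One may hope that a much larger bias suffices for simple tests. For instance, Bun and Steinke \cite{BS15} asked whether small-bias distributions obey strong tail bounds.

\paragraph{Smoothed distributions.}
The same question arises for small-bias distributions perturbed with noise, which underlie many pseudorandom generators \cite{AW89,HLV18,FK18}.

\begin{definition}
For $\rho\in[0,1]$, the string $N_\rho\in\pmo^n$ has independent coordinates, each equal to $1$ with probability $\rho$ and uniform otherwise. The coordinate-wise product of $D$ with an independent $N_\rho$ is denoted $D\cdot N_\rho$. For a function $f$ we set $T_\rho f(x):=\E[f(x\cdot N_\rho)]$.
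\end{definition}

Derksen, Ivanov, Lee, and Viola \cite{DILV-I} gave a negative answer, with or without noise. They exhibit a $(ck/n)^k$-biased distribution $D$ such that a threshold tells $D\cdot N_\rho$ from uniform, and a symmetric test tells it from $(2k)$-wise uniformity. We call these their \emph{tail theorem} and their \emph{distance theorem}. From the first they derive lower bounds for fooling small-space algorithms and small-depth circuits.

\paragraph{Known proofs.}
The proof in \cite{DILV-I} uses the distribution of \cite{OZ18}, whose density is $1$ plus a multiple of the Krawtchouk polynomial $\sum_{|S|=2k}x^S$. Showing that this density is nonnegative already takes Levenshtein's bound on the roots \cite{Lev95} and a pointwise upper bound, obtained by adapting an argument of Tao \cite{Tao23}. The tail theorem also uses a pointwise lower bound, derived from \cite{Kra01}. The distance theorem adds a third-moment computation and a tail estimate for the polynomial.

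The companion paper \cite{DILV-II} gives other proofs of versions of the tail theorem. They rely on the same Krawtchouk upper bound, together with inequalities from approximation theory or Gaussian approximation. They yield further information, such as distributions supported on few weights, but have a worse dependence on $\rho$.

\subsection{Our results}

We prove both theorems, for a single distribution, without any of these tools.

\begin{theorem}\label{thm:main}
Let $1\le k\le n/2$ and $t:=\min\{n,\,2\sqrt{2kn}\}$. There is a symmetric, $(2k-1)$-wise uniform, $(k/n)^k$-biased distribution $D$ on $\pmo^n$ such that the following hold for every $\rho\in(0,1]$.
\begin{enumerate}[label=(\roman*)]
\item $\Pr[1^\top(D\cdot N_\rho)\ge t]\ge\Pr[B\ge t]+(c\rho)^{2k}$.
\item There is a symmetric $\phi\colon\pmo^n\to[0,1]$ such that for every $(2k)$-wise uniform $D'$,
\[
\E[\phi(D\cdot N_\rho)]\ge\E[\phi(D')]+\Bigl(\frac{c\rho}{\sqrt{\log(2/\rho)}}\Bigr)^{2k}.
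\]
For each $D'$, the same inequality holds for some Boolean test $\Id(|1^\top x|\ge\theta)$.
\end{enumerate}
\end{theorem}

The case $\rho=0$ is trivial, since $D\cdot N_0=U$. Theorem~\ref{thm:main} has the bias, the uniformity, and the advantages of \cite{DILV-I}.\footnote{The logarithm appears there as $\log(1/2\rho)$, which is not positive for $\rho\ge1/2$. For $\rho\le1/4$ the two expressions agree up to a constant factor.} It differs from the statements printed there in two places. In both, our version is the one that the argument in \cite{DILV-I} establishes.

\paragraph{The threshold.}
The tail theorem is printed with threshold $2\sqrt{kn}$. Its proof applies a Krawtchouk lower bound in degree $2k$, and that bound needs a threshold of about $2\sqrt{2kn}$. Indeed, for $k=5$ and large $n$ the distribution of \cite{DILV-I} has a \emph{lighter} tail than uniform at $2\sqrt{kn}$ (Section~\ref{sec:printed-threshold}). Our construction does work at the printed threshold, up to one extra factor.

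\begin{theorem}\label{thm:printed}
Let $1\le k\le n/4$. There is a symmetric $(k/n)^k$-biased distribution $D$ such that for every $\rho\in[0,1]$,
\[
\Pr\bigl[1^\top(D\cdot N_\rho)\ge2\sqrt{kn}\bigr]\ge\Pr\bigl[B\ge2\sqrt{kn}\bigr]+\max\bigl\{\rho,\sqrt{k/n}\bigr\}\cdot(c\rho)^{2k}.
\]
If the maximum is replaced by $\rho$, then $D$ can also be taken $(2k-1)$-wise uniform.
\end{theorem}

The extra factor is absorbed by $c$ if $k\ge\log_2n$ or $\rho\ge2^{-k}$. In those cases the printed inequality holds verbatim. We do not prove it in the remaining case. Section~\ref{sec:printed-threshold} shows that the full printed claim would imply an arithmetic statement about Hermite polynomials, which we cannot prove.

\paragraph{The quantifiers.}
The distance theorem is printed with one Boolean test for all $D'$. The proof in \cite{DILV-I} finds one bounded test and then rounds it, and the rounding depends on $D'$. This dependence cannot be removed: the printed order of quantifiers fails already for $k=1$ (Claim~\ref{claim:boolean}).

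\subsection{From a test to a distribution}

For a symmetric function $f$, the Fourier coefficient $\hat f(S)=\E[f(U)U^S]$ depends only on $\ell=|S|$. We denote it by $b_\ell$. Our main lemma says that Fourier weight at level $d$ or just above is enough for $f$ to detect some small-bias distribution.

\begin{lemma}\label{lem:main}
Let $f\colon\pmo^n\to[-1,1]$ be symmetric and let $1\le d\le n$. There is a symmetric, $(d-1)$-wise uniform, $(d/4n)^{d/2}$-biased distribution $D$ such that for every $\rho\in[0,1]$,
\[
\E[f(D\cdot N_\rho)]-\E[f(U)]\ge(2e)^{-d}\sum_{\ell=d}^n\Bigl(\frac\rho2\Bigr)^{\ell}\binom n\ell b_\ell^2 .
\]
\end{lemma}

The density of $D$ is $1$ plus a $d$-th finite difference of $T_rf$ in the variable $r$. Taking differences removes the levels below $d$ and preserves the signs of the other coefficients. After scaling by $2^{-d}$, it also preserves boundedness, so nonnegativity comes for free.

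Both parts of Theorem~\ref{thm:main} then follow from one estimate.

\begin{claim}\label{claim:coeff}
Let $1\le d\le n$, $t:=\min\{n,2\sqrt{dn}\}$, and $f(x):=\Id(1^\top x\ge t)$. Then $b_d\ge e^{-17d}(d/n)^{d/2}$.
\end{claim}

Several ingredients have precedents. Signed combinations of noise operators are a classical way to approximate a Fourier projection, as in proofs of Pisier's inequality (see \cite{IRRRY20}). Using noise to reduce the bias of large parities is from Lee and Viola \cite{LV17}. The Parseval bound on $b_\ell$ appears in \cite{DILV-I}, and truncating a polynomial to obtain a test is from \cite{OZ18,DILV-I}. The identity behind Claim~\ref{claim:coeff} is the three-term recurrence for Krawtchouk polynomials, and comparing consecutive terms in it is standard \cite{MRRW77,Kra01}. To our knowledge, Lemma~\ref{lem:main} and its use here are new.

Sections~\ref{sec:main} and~\ref{sec:coeff} contain the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:printed} concerns only the printed statements.

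\section{Small-bias plus noise does not fool symmetric tests}\label{sec:main}

In this section we prove Lemma~\ref{lem:main}, and derive Theorem~\ref{thm:main} from it and Claim~\ref{claim:coeff}. Recall that $T_r$ multiplies the Fourier coefficient of $S$ by $r^{|S|}$. Throughout we use $\binom n\ell\ge(n/\ell)^\ell$ and $d!\ge(d/e)^d$.

\begin{definition}\label{def:D}
Given $f$ and $d$ as in Lemma~\ref{lem:main}, let
\[
g:=2^{-d}\sum_{j=0}^d(-1)^j\binom dj\,T_{\frac{d-j}{2d}}f
\qquad\text{and}\qquad
\Pr[D=x]:=2^{-n}\bigl(1+g(x)\bigr).
\]
\end{definition}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Each $T_rf$ is symmetric and takes values in $[-1,1]$. Hence the same is true of $g$. For $|S|=\ell$ we have
\begin{equation}\label{eq:ghat}
\hat g(S)=2^{-d-\ell}\,p_\ell\,b_\ell,
\qquad\text{where}\qquad
p_\ell:=\sum_{j=0}^d(-1)^j\binom dj\Bigl(1-\frac jd\Bigr)^\ell .
\end{equation}
By inclusion--exclusion, $p_\ell$ is the probability that $\ell$ balls thrown at random into $d$ bins leave no bin empty. So $p_\ell=0$ for $\ell<d$, and $e^{-d}\le d!/d^d\le p_\ell\le1$ for $\ell\ge d$. In particular $\E[g(U)]=0$, and $D$ is a distribution. As $\E[D^S]=\hat g(S)$ for nonempty $S$, it is $(d-1)$-wise uniform.

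By Parseval's identity, $\binom n\ell b_\ell^2\le1$. So for $|S|=\ell\ge d$,
\[
|\E[D^S]|\le2^{-\ell}\binom n\ell^{-1/2}\le\Bigl(\frac{\ell}{4n}\Bigr)^{\ell/2}\le\Bigl(\frac d{4n}\Bigr)^{d/2},
\]
because $(\ell/4n)^\ell$ is decreasing for $\ell\le4n/e$. Finally,
\[
\E[f(D\cdot N_\rho)]-\E[f(U)]=\sum_{S\ne\emptyset}\rho^{|S|}\hat g(S)\hat f(S)
=2^{-d}\sum_{\ell=d}^n p_\ell\Bigl(\frac\rho2\Bigr)^\ell\binom n\ell b_\ell^2,
\]
and $p_\ell\ge e^{-d}$ in every term.
\end{proof}

For the rest of this section let $d:=2k$, let $f$ be the threshold in Claim~\ref{claim:coeff}, and let $D$ be as in Definition~\ref{def:D}. By Lemma~\ref{lem:main}, $D$ has the symmetry, uniformity, and bias required in Theorem~\ref{thm:main}. Write $Z:=D\cdot N_\rho$.

\subsection{A threshold tells $Z$ from uniform}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Keep only the term $\ell=d$ in Lemma~\ref{lem:main}. By Claim~\ref{claim:coeff}, the advantage of $f$ is at least
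\[
\Bigl(\frac\rho{4e}\Bigr)^d\Bigl(\frac nd\Bigr)^db_d^2\ge\Bigl(\frac{\rho}{4e^{35}}\Bigr)^d.\qedhere
\]
\end{proof}

\subsection{A truncated moment tells $Z$ from bounded uniformity}

The $d$-th moment of $1^\top Z$ is too large. Since $Z$ has bounded density, the excess cannot come from far out in the tail, and so it survives truncation.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The multilinear expansion of $(1^\top x)^d$ has degree $d$, and each monomial of degree $d$ has coefficient $d!$. As $Z$ is $(d-1)$-wise uniform, \eqref{eq:ghat} and Claim~\ref{claim:coeff} give
\begin{equation}\label{eq:moment}
\E[(1^\top Z)^d]-\E[B^d]=d!\binom nd\Bigl(\frac\rho4\Bigr)^dp_d\,b_d\ge\bigl(\gamma\rho\sqrt{dn}\bigr)^d,
\qquad\text{where }\gamma:=\frac1{4e^{19}}.
\end{equation}
Define
\[
L:=2\sqrt{\ln\frac{3}{\gamma\rho}}\ge1,\qquad z(x):=\frac{|1^\top x|}{L\sqrt{dn}},\qquad\phi:=\min\{1,z^d\}.
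\]
When $z>1$ we have $z^d\le e^{d(z-1)}\le e^{L^2d(z-1)}$. So at every point,
\[
z^d-e^{L^2d(z-1)}\le\phi\le z^d .
\]
Since $d$ is even, $z^d$ is a polynomial of degree $d$. Thus $\E[\phi(D')]\le\E[z(U)^d]$ for every $d$-wise uniform $D'$.

Because $|g|\le1$, no string has probability more than $2\cdot2^{-n}$ under $D$, and hence under $Z$. Together with $\E[e^{\lambda|B|}]\le2(\cosh\lambda)^n\le2e^{\lambda^2n/2}$ for $\lambda=L\sqrt{d/n}$, this gives
\[
\E\bigl[e^{L^2d(z(Z)-1)}\bigr]\le2e^{-L^2d}\,\E\bigl[e^{\lambda|B|}\bigr]\le4e^{-L^2d/2}.
\]
Combining these bounds with \eqref{eq:moment},
\[
\E[\phi(Z)]-\E[\phi(D')]\ge\Bigl(\frac{\gamma\rho}L\Bigr)^d-4e^{-L^2d/2}\ge\frac12\Bigl(\frac{\gamma\rho}L\Bigr)^d .
\]
For the last step, note that $e^{-L^2/4}$ equals $\gamma\rho/3$ and is also at most $1/L$. So $e^{-L^2/2}\le\gamma\rho/(3L)$, while $4\cdot3^{-d}\le1/2$. As $L\le c\sqrt{\log(2/\rho)}$, the stated bound follows.

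Finally, $\phi$ is the average of the tests $\Id(z^d\ge r)$ over uniform $r\in[0,1]$. For each $D'$, one of them does at least as well as $\phi$.
\end{proof}

\section{Bounds on the Fourier coefficients of thresholds}\label{sec:coeff}

In this section we prove Claim~\ref{claim:coeff}. We need a standard lower bound on the binomial tail, and include its proof.

\begin{fact}\label{fact:tail}
If $d\ge1$ and $0\le t\le\min\{n,2\sqrt{dn}\}$, then $\Pr[B\ge t]\ge e^{-17d}$.
\end{fact}

\begin{proof}
Let $X\in\pmo^n$ have independent coordinates with mean $\mu:=\min\{1,(t+2\sqrt n)/n\}$. Then $\Pr[1^\top X\ge t]\ge3/4$, trivially if $\mu=1$ and by Chebyshev's inequality otherwise. The density of $X$ relative to $U$ is $\prod_i(1+\mu x_i)$, whose second moment is $(1+\mu^2)^n\le e^{\mu^2n}\le e^{16d}$. By Cauchy--Schwarz, $(3/4)^2\le e^{16d}\Pr[B\ge t]$.
\end{proof}

Now let $f(x):=\Id(1^\top x\ge t)$ for any $t\in[\sqrt{dn},n]$, and rescale its coefficients as $u_\ell:=(n/d)^{\ell/2}b_\ell$. Since $nb_1=\E[f(U)B]\ge t\Pr[B\ge t]$, we have
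\begin{equation}\label{eq:start}
u_1=\frac{nb_1}{\sqrt{dn}}\ge\Pr[B\ge t].
\end{equation}
Let $a$ be the integer in $[t-1,t+1)$ with the same parity as $n-1$. Flipping $x_1$ changes $f(x)$ exactly when $x_2+\dots+x_n=a$. So for $\ell\ge1$,
\[
b_\ell=\tfrac12\,\E\bigl[\Id(U_2+\dots+U_n=a)\,U_2\cdots U_\ell\bigr].
\]
Multiply the left side by $a$, and the expression inside the expectation by $U_2+\dots+U_n$. Each $U_i$ with $i\le\ell$ cancels a factor of the product, and each other $U_i$ adds one. By symmetry, for $1\le\ell<n$,
\begin{equation}\label{eq:rec-b}
a\,b_\ell=(\ell-1)\,b_{\ell-1}+(n-\ell)\,b_{\ell+1}.
\end{equation}
After rescaling, this reads
\begin{equation}\label{eq:rec}
\frac a{\sqrt{dn}}\,u_\ell=\frac{\ell-1}d\,u_{\ell-1}+\frac{n-\ell}n\,u_{\ell+1}.
\end{equation}

\begin{proof}[Proof of Claim~\ref{claim:coeff}]
By Fact~\ref{fact:tail}, it suffices to show that $u_d\ge\Pr[B\ge t]$. If $t=n$, then $f(x)=\prod_i(1+x_i)/2$ and $u_d\ge b_d=2^{-n}=\Pr[B\ge t]$.

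Otherwise $t=2\sqrt{dn}$, and $a/\sqrt{dn}\ge2-1/d$. Suppose that $0<u_1\le\dots\le u_\ell$ for some $1\le\ell<d$. Then by \eqref{eq:rec},
\[
\frac{n-\ell}n\,u_{\ell+1}\ge\Bigl(2-\frac1d-\frac{\ell-1}d\Bigr)u_\ell\ge u_\ell,
\]
and so $u_{\ell+1}\ge u_\ell$. By induction $u_d\ge u_1$, and \eqref{eq:start} concludes the proof.
\end{proof}

\section{The printed statements}\label{sec:printed}

\subsection{The threshold $2\sqrt{kn}$}\label{sec:printed-threshold}

At this threshold the coefficients may change sign. That does no harm, because Lemma~\ref{lem:main} sees only their squares. Running \eqref{eq:rec} backward shows that two consecutive coefficients cannot both be small.

\begin{proof}[Proof of Theorem~\ref{thm:printed}]
Let $t:=2\sqrt{kn}$ and $d\in\{2k-1,2k\}$. Then $d<n$ and $\sqrt{dn}\le t\le\min\{n,2\sqrt{dn}\}$, so $0\le a\le3\sqrt{dn}$. Put $m_\ell:=\max\{|u_\ell|,|u_{\ell+1}|\}$. By \eqref{eq:rec}, $m_{\ell-1}\le\frac{4d}{\ell-1}m_\ell$ for $2\le\ell\le d$. With \eqref{eq:start} and Fact~\ref{fact:tail} we get
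\[
e^{-17d}\le m_1\le\frac{(4d)^{d-1}}{(d-1)!}\,m_d\le(4e)^dm_d .
\]
Also, $\binom ndb_d^2\ge u_d^2$ and $\binom n{d+1}b_{d+1}^2\ge u_{d+1}^2/4$. So Lemma~\ref{lem:main} gives a distribution $D_d$ against which $f$ has advantage at least $(\rho/4e)^d(\rho/8)\,m_d^2\ge\rho\,(c\rho)^d$.

The distribution $D_{2k}$ is $(2k-1)$-wise uniform and $(k/n)^k$-biased, which proves the last sentence of the theorem. The distribution $D_{2k-1}$ is $(k/n)^{k-1/2}$-biased. Sampling from it with probability $\sqrt{k/n}$, and from $U$ otherwise, gives bias at most $(k/n)^k$ and advantage at least $\sqrt{k/n}\,(c\rho)^{2k}$. Take $D$ to be the equal mixture of this distribution and $D_{2k}$.
\end{proof}

\paragraph{The obstacle to removing the extra factor.}
The Hermite polynomials are defined by $\He_0=1$, $\He_1(y)=y$, and $\He_{j+1}(y)=y\He_j(y)-j\He_{j-1}(y)$. Fix $k$, keep $t=2\sqrt{kn}$, and let $n\to\infty$. Then $a/\sqrt n\to2\sqrt k$, and induction on $\ell$ in \eqref{eq:rec-b} gives
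\begin{equation}\label{eq:hermite}
n^{(\ell-1)/2}\,b_\ell/b_1\to\He_{\ell-1}(2\sqrt k),\qquad\text{where }0<b_1\le n^{-1/2}.
\end{equation}
Against the distribution of \cite{DILV-I}, the advantage of $f$ is a positive multiple of $\rho^{2k}b_{2k}$. For $k=5$ we have $\He_9(\sqrt{20})=-1055\sqrt{20}$, so this advantage is negative for large $n$ and all $\rho>0$.

More generally, suppose that some $(2k-1)$-wise uniform, $(ck/n)^k$-biased distribution has advantage $(c\rho)^{2k}$ for all $\rho$. Dividing by $\rho^{2k}$ and letting $\rho\to0$ gives $\binom n{2k}|b_{2k}|(ck/n)^k\ge c^k$, whence $|b_{2k}|\ge(ck/n)^k$. Conversely, this bound on $|b_{2k}|$ yields such a distribution by Lemma~\ref{lem:main}. By \eqref{eq:hermite}, the printed claim therefore implies
\[
|\He_{2k-1}(2\sqrt k)|\ge(ck)^k\qquad\text{for every }k.
\]
For large $k$ the point $2\sqrt k$ lies among the roots of $\He_{2k-1}$, and we do not know how to rule out that it is extremely close to one of them.

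\subsection{One Boolean test is not enough}

\begin{claim}\label{claim:boolean}
For every $C\ge1$ there is $\rho>0$ such that the following holds for all large $n$. For every $(C/n)$-biased $D$ and every symmetric $f\colon\pmo^n\to\{0,1\}$, there is a $2$-wise uniform $D'$ with $\E[f(D')]=\E[f(D\cdot N_\rho)]$.
\end{claim}

\begin{proof}
By randomly permuting its coordinates, we may assume that $D$ is symmetric. Let $\rho\le1/(2C)$, $Z:=D\cdot N_\rho$, and $w:=1^\top Z/\sqrt n$. Both $|\E[w]|$ and $|\E[w^2]-1|$ are at most $C\rho$. Thus $\Pr[|w|\le2]\ge1/2$, and for some $v\in\{0,1\}$ the event $A:=\{|w|\le2\text{ and }f(Z)=v\}$ has probability at least $1/4$. We will correct the first two moments of $w$ by moving mass within $A$.

Except with probability $4/n$, the noise sets at least $n/4$ bits to uniform. So $w$ takes any given value with probability at most $c/\sqrt n$. Hence there is an absolute constant $\eta>0$ such that, for large $n$, every interval of length $\eta$ contains $w$ with probability at most $1/16$.

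Let $q$ be a real polynomial of degree at most $2$, and let $\|q\|:=\max_{[-2,2]}|q|$. Factoring $q$ shows that $|q|\ge(1+8/\eta)^{-2}\|q\|$ on $[-2,2]$, outside the intervals of length $\eta$ centered at the real parts of its roots. Therefore $\E[\Id_A\,q(w)^2]\ge c\|q\|^2$. It follows that the matrix $(\E[\Id_A\,w^{i+j}])_{0\le i,j\le2}$ has least eigenvalue at least $c$. So there is such a $q$ with $\|q\|\le cC\rho$ and
\[
\E[\Id_A\,q(w)]=0,\qquad\E[\Id_A\,q(w)\,w]=-\E[w],\qquad\E[\Id_A\,q(w)\,w^2]=1-\E[w^2].
\]
Choose $\rho$ small enough that $\|q\|\le1$, and let $D'$ be $Z$ reweighted by $1+\Id_A\,q(w)$. This is a symmetric distribution with $\E[1^\top D']=0$ and $\E[(1^\top D')^2]=n$, so it is $2$-wise uniform. Since $f$ is constant on $A$, the reweighting does not change its expectation.
\end{proof}

\end{document}
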